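\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\mathsf P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\LS}{Lopatinski\u{\i}--\v{S}apiro}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

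\title{Stabilization of polygonal plates without geometrical control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped plate equation on a polygon when the bi-Laplace operator is not the square of a Laplace operator and the damping region misses some billiard trajectories. On every polygon, and for general homogeneous boundary conditions of \LS{} type, clamped and free edges included, the energy decays exponentially if the damping region meets each ray issued from a vertex. Arbitrarily small dampers placed at the vertices are thus sufficient. For the clamped rectangle, damping on an arbitrary open set gives the decay rate $t^{-6+\eps}$. The decay is exponential if this set meets the billiard paths that join two corners, and all but finitely many of these paths meet it automatically. The proofs go through resolvent estimates. For the rectangle they rest on an expansion over a deformed lattice of frequencies, in which the corners act as sources.
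\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a bounded connected polygon $\Omega\subset\R^2$ we study the equation
\begin{equation}\label{eq:plate}
\begin{cases}
\partial_t^2y+\Delta^2y+\alpha(x)\partial_ty=0 &\text{in }\R_+\times\Omega,\\
B_1y=B_2y=0 &\text{on the edges of }\Omega,\\
y_{|t=0}=y^0,\quad \partial_ty_{|t=0}=y^1.
\end{cases}
\end{equation}
The coefficient $\alpha\in L^\infty(\Omega)$ is nonnegative, and it is bounded below by a positive constant on a nonempty relatively open subset $\omega$ of $\Ob$. The boundary operators satisfy the \LS{} condition and may change from one edge to the next.

We ask how fast the energy decays when $\omega$ is so small that whole families of billiard trajectories never meet it. We prove that the decay is exponential, on any polygon, if $\omega$ contains the vertices. For the clamped rectangle we prove that it is at least polynomial, whatever $\omega$ is.

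\subsection{On the stabilization of plates with trapped rays}

On smooth domains, any damping region yields a logarithmic decay. This is due to Le Rousseau and Robbiano \cite{LRR} for clamped plates and to Le Rousseau and Zongo \cite{LRZ} for general boundary conditions. The latter article is our starting point.

Much more is known for hinged plates, because the operator is then the square of the Dirichlet Laplacian and the problem reduces to the Schr\"odinger equation. The geometrical control condition (GCC), which asks that every ray meet $\omega$, is sufficient for exponential decay \cite{Leb}, but it is not necessary. On a rectangle a strip is enough by a result of Haraux \cite{Har}, and any open set is enough by the theorem of Jaffard \cite{Jaf}. We refer to \cite{BZ} for partially rectangular domains and to \cite{ALM} for the disk. Hassell, Hillairet and Marzuola \cite{HHM} proved that Laplace eigenfunctions on a polygon are uniformly observed from any neighborhood of the vertices. This was extended to convex polyhedra in \cite{CGM}, and to the Schr\"odinger equation on them in \cite{QD}.

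For clamped or free plates this reduction is not available; see the discussion in \cite{Loy}. The control and decay results we are aware of use multipliers or global Carleman estimates, under conditions stronger than the GCC; see for instance \cite{Lag,EIMO}, and \cite{SZ} for domains with corners. The clamped rectangle is the most classical case. Variables do not separate there, and to our knowledge no counterpart of the theorems of Haraux and Jaffard was known for it, even with a polynomial rate.

\subsection{Method}

A wave that hits a clamped or free edge is reflected with a phase shift that depends on the angle of incidence, and it leaves an evanescent layer along the edge. Reflection of the domain therefore does not extend solutions.

On a general polygon we keep the geometrical scheme of \cite{BZ,HHM}, which reduces matters to cylinders of periodic trajectories. We replace the reflection of solutions, and the separation of variables on a cylinder, by a duality argument against beams that carry the phase shifts and the layers. This leads to a one-dimensional equation for a return map. Waves confined to the boundary, such as those carried by a free edge, are then eliminated with the generator of dilations about a vertex. For the Laplace operator, non-concentration at a point of a polygon is studied in \cite{Chr}.

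On the rectangle we start from the approximate modes of Bolotin's ``dynamic edge effect'' method \cite{Bol}. They fail to solve the equation near the corners, and this error is not negligible at the scale that matters here. We keep it in an exact identity, where it appears as a source that depends analytically on the frequency. The source radiates in all directions, so it can be measured from $\omega$. For this we use an Ingham-type inequality, in the spirit of \cite{Kah,Jaf}, and a lattice point count.

\subsection{Geometrical setting and boundary conditions}

The polygon $\Omega$ is a Lipschitz domain. It need not be convex or simply connected. We fix a finite set $S\subset\partial\Omega$ that contains the corners. Its points are the \emph{vertices}, and the components of $\partial\Omega\setminus S$ are the \emph{edges}. Near an edge we use orthonormal coordinates in which $\Omega=\{x_2>0\}$. We consider a realization $\sP$ of $\Delta^2$ in $L^2(\Omega)$ with the following properties.
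\begin{enumerate}
\item[(i)] On each edge $B_j=b_j(D_1,D_2)$, where $b_j$ is a homogeneous polynomial of degree $k_j$ with constant coefficients, $b_j(0,1)=1$, and $0\le k_1<k_2\le3$. The \LS{} condition holds for $(\Delta^2,B_1,B_2)$.
\item[(ii)] The operator $\sP$ is selfadjoint and nonnegative, and $D(\sP^{1/2})\subset H^2(\Omega)$.
\item[(iii)] The domain $D(\sP)$ consists of the $u\in H^4_{\rm loc}(\Ob\setminus S)$ such that $u,\Delta^2u\in L^2(\Omega)$, $B_1u=B_2u=0$ on the edges, and the germ of $u$ at each vertex $p$ lies in a given vector space that is invariant under the dilations centered at $p$.
\end{enumerate}

\begin{example}
Let $-1<\mu<1$ and consider the Kirchhoff--Love form
\[
\int_\Omega \mu|\Delta u|^2+(1-\mu)|\nabla^2u|^2
\]
on the subspace of $H^2(\Omega)$ obtained by imposing, on each edge, one of the following: $u=\partial_2u=0$ (clamped), $u=0$ (hinged), $\partial_2u=0$ (sliding), or nothing (free). The form is coercive, and the associated operator satisfies (i)--(iii). The germs allowed at $p$ are those of the $H^2$ functions that satisfy the imposed conditions and the variational identity near $p$.
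\end{example}

A \emph{ray issued from a vertex} $p$ is a billiard trajectory that starts at $p$ and is stopped if it reaches a vertex. Its endpoints belong to it, and the two edges adjacent to $p$ count as such rays.

\begin{definition}
The set $\omega$ \emph{controls the vertices} if it meets every ray issued from a vertex.
\end{definition}

This holds in particular if $\omega$ contains $S$.

In the rectangle $(0,a_1)\times(0,a_2)$ we call \emph{diagonals} the billiard paths that join two corners, the four sides excluded. They are the sets
\begin{equation}\label{eq:diag}
\{x\in\Ob;\ \cos(\pi z_1x_1/a_1)=\pm\cos(\pi z_2x_2/a_2)\},
\end{equation}
with $z_1,z_2$ coprime positive integers. A given open set meets all the diagonals for which $z_1+z_2$ is large.

\subsection{Main results}

\subsubsection{Observation inequality}
Set $P_\sigma=\Delta^2-\sigma^4$.

\begin{theorem}[observation inequality]\label{th:obs}
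Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega$ is any polygon, $\sP$ satisfies {\rm(i)--(iii)}, $\omega$ controls the vertices, and $\gamma=0$.
\item[(b)] $\Omega$ is a clamped rectangle, $\omega$ is any nonempty open set, and $\gamma>1/3$.
\item[(c)] $\Omega$ is a clamped rectangle, $\omega$ meets every diagonal, and $\gamma=0$.
\end{enumerate}
Then there are $C,\sigma_0>0$ such that, for $\sigma\ge\sigma_0$ and $u\in D(\sP)$,
\begin{equation}\label{eq:obs}
\|u\|_{L^2(\Omega)}\le C\big(\sigma^{-2}\|P_\sigma u\|_{L^2(\Omega)}+\sigma^\gamma\|u\|_{L^2(\omega)}\big).
\end{equation}
\end{theorem}

Case (c) covers every strip parallel to a side, which is the geometry of \cite{Har}. It also covers suitable finite unions of arbitrarily small interior disks.

\subsubsection{Stabilization result}
The energy of a solution of \eqref{eq:plate} is
\[
\mathcal E(t)=\tfrac12\big(\|\partial_ty(t)\|^2_{L^2(\Omega)}+\|\sP^{1/2}y(t)\|^2_{L^2(\Omega)}\big).
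\]

\begin{theorem}[stabilization]\label{th:stab}
In cases {\rm(a)} and {\rm(c)} there are $C,c>0$ such that
\[
\mathcal E(t)\le Ce^{-ct}\mathcal E(0),\qquad t\ge0,
\]
for all solutions of finite energy. For the clamped rectangle with an arbitrary damping region, and for every $\eps>0$, there is $C>0$ such that
\[
\mathcal E(t)\le \frac{C}{(1+t)^{6-\eps}}\big(\|\sP y^0\|^2_{L^2(\Omega)}+\|\sP^{1/2}y^1\|^2_{L^2(\Omega)}\big),\qquad t\ge0,
\]
for all $y^0\in D(\sP)$ and $y^1\in D(\sP^{1/2})$.
\end{theorem}

\begin{corollary}[observability]\label{cor:obs}
In the three cases of Theorem~\ref{th:obs} there are $T,C>0$ such that the solutions of \eqref{eq:plate} with $\alpha=0$ satisfy
\[
\|y\|_{L^2((0,T)\times\Omega)}\le C\|y\|_{H^{\gamma/2}(0,T;L^2(\omega))}.
\]
\end{corollary}

In cases (a) and (c) this is, by duality, the exact controllability of the plate in $D(\sP^{1/2})\times L^2(\Omega)$ with controls in $L^2((0,T)\times\omega)$. In case (b) it is the inequality of Jaffard for the clamped rectangle, in large time and with a loss of $1/6+\eps$ time derivatives.

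\subsection{Some open questions}

\subsubsection{The loss for an arbitrary region}
We do not decide whether (b) holds with $\gamma=0$. The proof leaves a single obstruction, a wave guided along a diagonal and sustained by its two corners (Case~2 in Section~\ref{sec:line}). Such a wave should occur when the numbers $\delta(j)$ of Section~\ref{sec:lattice} leave an unusually large gap around $0$. Poisson statistics \cite{BeT} predict such gaps, so we expect that some loss is unavoidable. This is only a heuristic, and we do not expect $1/3$ to be optimal.

\subsubsection{Time and coefficients}
We do not prove that $T$ in Corollary~\ref{cor:obs} can be taken arbitrarily small. Boundary operators whose coefficients vary along an edge are not treated.

\subsection{Outline}
Sections~\ref{sec:edge} and~\ref{sec:corridor} describe the reflection and the transport of waves. Case (a) of Theorem~\ref{th:obs} is proven in Section~\ref{sec:polygon}. Sections~\ref{sec:expansion} to~\ref{sec:rectangle} can be read independently of these and give cases (b) and (c). Theorem~\ref{th:stab} and Corollary~\ref{cor:obs} are deduced in Section~\ref{sec:resolvent}.

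\subsection{Some notation}
We set $h=1/\sigma$, $D=-i\partial$, and $\|v\|_{m,U}=\sum_{|\beta|\le m}\|(hD)^\beta v\|_{L^2(U)}$. A norm without subscript is that of $L^2$ or $\ell^2$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $h$. A function is \emph{negligible} on a set if it is $O(h^N)$ there for every $N$, with all its derivatives, and with rapid decay if the set is unbounded.

Theorem~\ref{th:obs} is proven by contradiction. If it fails, there are a sequence $\sigma\to\infty$ and functions $u=u_\sigma\in D(\sP)$ with
\begin{equation}\label{eq:seq}
\|u\|=1,\qquad P_\sigma u=\sigma^2f,\qquad \|f\|\to0,\qquad \sigma^\gamma\|u\|_{L^2(\omega)}\to0.
\end{equation}
In Sections~\ref{sec:corridor} to~\ref{sec:rectangle}, $u$ denotes such a sequence, and we extract subsequences freely. By (ii) and interpolation, $\|u\|_{2,\Omega}\lesssim1$.

\section{Boundary conditions on a straight edge}\label{sec:edge}

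\subsection{Elliptic estimate and lifting}

\begin{lemma}\label{lem:ell}
Let $K\subset\Ob\setminus S$ be compact, let $U$ be a neighborhood of $K$ in $\Ob$, and let $h$ be small.
\begin{enumerate}
\item For $v\in D(\sP)$ one has $\|v\|_{4,K}\lesssim\|v\|_{L^2(U)}+h^4\|P_\sigma v\|_{L^2(U)}$.
\item If $w_j\in H^{4-k_j}(\Omega)$, $j=1,2$, are supported in $K$, there is $v\in H^4(\Omega)$, supported in $U$, with $h^{k_j}B_jv=w_j$ on the edges and $\|v\|_{4,\Omega}\lesssim\sum_j\|w_j\|_{4-k_j,\Omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The change of variables $x=hX$ turns $h^{k_j}B_j$ into $B_j$ and $h^4P_\sigma$ into $\Delta^2-1$. The first point follows by summing the local elliptic estimate \cite[Chapter~2]{LM} over a covering by disks and half-disks of size one. For the second point, the boundary equations form a triangular system in the four Cauchy data, because $b_j(0,1)=1$. We solve it with the Cauchy data of orders other than $k_1,k_2$ set to zero. We then lift these data by the trace theorem, and multiply by a cutoff equal to $1$ near $K$.
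\end{proof}

\subsection{Reflection of plane waves}
Reflection coefficients for higher-order problems are classical objects; see \cite{SV}. We need them to be smooth at every angle of incidence, even at an angle where the edge carries a trapped wave.

\begin{lemma}\label{lem:plane}
Near any $\xi_1^0\in(-1,1)$ there are smooth functions $r(\xi_1)$ and $e(\xi_1)$, with $|r|=1$, such that
\[
e^{ix_1\xi_1/h}\big(e^{-ix_2\xi_2/h}+r(\xi_1)e^{ix_2\xi_2/h}+e(\xi_1)e^{-\kappa x_2/h}\big),
\qquad \xi_2=\sqrt{1-\xi_1^2},\quad \kappa=\sqrt{1+\xi_1^2},
\]
is annihilated by $P_\sigma$ and satisfies both boundary conditions on $\{x_2=0\}$.
\end{lemma}

\begin{proof}
By homogeneity we take $h=1$. Let $\mathcal G$ be the sesquilinear form in the Cauchy data that appears in the Green formula for $(D_2^2+\xi_1^2)^2$. The Cauchy data that satisfy the conditions $b_j(\xi_1,D_2)$ form the range of a $4\times2$ matrix $N(\xi_1)$ with polynomial entries. For $g\in C_c^\infty$ on the edge, $N(D_1)g$ are the Cauchy data of an element of $D(\sP)$ supported near this edge. The symmetry of $\sP$ then gives $N^*\mathcal GN=0$ identically. Thus $\mathcal G(\phi,\psi)$ vanishes at $x_2=0$ whenever $\phi$ and $\psi$ satisfy the boundary conditions.

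For $\psi_{\xi_1}=A_-e^{-ix_2\xi_2}+A_+e^{ix_2\xi_2}+A_0e^{-\kappa x_2}$, the boundary conditions are two linear equations in three unknowns, with coefficients analytic in $\xi_1$. They have a nonzero meromorphic solution near $\xi_1^0$. After multiplication by a power of $\xi_1-\xi_1^0$, this solution is analytic and does not vanish at $\xi_1^0$. The quantity $\mathcal G(\psi_{\xi_1},\psi_{\xi_1})$ is independent of $x_2$, and its mean value at infinity is a nonzero multiple of $|A_+|^2-|A_-|^2$. Hence $|A_+|=|A_-|$.

It remains to exclude $A_\pm(\xi_1^0)=0$. Assume this, and set $\phi_\lambda(x_2)=\psi_{\xi_1^0/\lambda}(\lambda x_2)$ for $\lambda$ near $1$. These functions are uniformly bounded. They solve $(D_2^2+(\xi_1^0)^2)^2\phi_\lambda=\lambda^4\phi_\lambda$ with the boundary conditions at $\xi_1^0$, and $\phi_1$ decays exponentially. The Green formula gives $\int_0^\infty\phi_\lambda\overline{\phi_1}=0$ for $\lambda\ne1$. Letting $\lambda\to1$ we find $\phi_1=0$, a contradiction. We conclude by dividing by $A_-$.
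\end{proof}

\section{Transport along a corridor}\label{sec:corridor}

\subsection{Corridors and beams}
A \emph{corridor} is a bundle of parallel billiard paths, unfolded into a strip. In the plane with coordinates $(s,y)$, let $I$ be a compact interval. Let $\Lambda_0,\dots,\Lambda_{n+1}$ be disjoint segments, ordered from left to right, that join the two sides of $\R\times I$. We call $\Lambda_1,\dots,\Lambda_n$ the \emph{walls}, and we denote by $\Sigma_\ell$ the open trapezoid between $\Lambda_\ell$ and $\Lambda_{\ell+1}$. We are given isometries $\cI_0,\dots,\cI_n$ such that $\cI_{\ell-1}^{-1}\cI_\ell$ is the reflection across $\Lambda_\ell$. We require that $\cI_\ell$ send the points of $\overline{\Sigma_\ell}$ that lie on walls into edges, and its other points into $\Omega$. We set $\tilde u=u\circ\cI_\ell$ on $\Sigma_\ell$, and $\tilde u=0$ elsewhere.

For small $\eta$, consider the plane wave $\exp\big(i(s\sqrt{1-\eta^2}+y\eta)/h\big)$ in $\Sigma_{\ell-1}$. Its reflection by Lemma~\ref{lem:plane}, read in $\Sigma_\ell$, is the same plane wave times a smooth factor $r_\ell(\eta)$ of modulus one. Let $\chi_\eps\in C_c^\infty(-3\eps,3\eps)$ be real and equal to $1$ on $[-2\eps,2\eps]$, with $\eps$ small. We define the Fourier multipliers
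\[
U_\ell(s)=(\chi_\eps r_1\cdots r_\ell)(hD_y)\,\exp\Big(is\sigma\sqrt{1-h^2D_y^2}\Big).
\]
They are unitary on the functions with spectrum in $\{|\eta|\le2\eps\}$, where $\eta$ is the frequency multiplied by $h$. By non-stationary phase,
\begin{equation}\label{eq:kernel}
\text{the kernels of $U_\ell(s)$ and $U_\ell(s)^*$ are negligible for }|y-y'|\ge C\eps(1+|s|).
\end{equation}
Let $J'$ and $J^-\Subset J$ be fixed bounded open intervals. If $\eps$ is small and $G$ is bounded in $L^2(\R)$ with such a spectrum, then \eqref{eq:kernel} gives
\begin{equation}\label{eq:loc}
\begin{aligned}
\|G\|_{L^2(J^-)}&\lesssim\|U_\ell(s)G\|_{L^2(J'\times J)}+O(h^\infty),\\
\|U_\ell(s)G\|_{L^2(J'\times J^-)}&\lesssim\|G\|_{L^2(J)}+O(h^\infty).
\end{aligned}
\end{equation}

The next result says that the part of $u$ that travels along the corridor is a single beam. The accuracy $o(h)$ is needed for periodic trajectories.

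\begin{proposition}\label{prop:transport}
Let $K$ be a compact subset of $\Sigma_0\cup\dots\cup\Sigma_n$ and let $\eps$ be small enough. Let $\rho\in C_c^\infty(\R^2)$ be real and supported within distance $\eps$ of $(1,0)$. There is a sequence $G$, bounded in $L^2(\R)$ and with spectrum in $\{|\eta|\le\eps\}$, such that
\[
\|\rho(hD)\tilde u-U_\ell(s)G\|_{L^2(K\cap\Sigma_\ell)}=o(h),\qquad \ell=0,\dots,n.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:transport}}
Before choosing $\eps$, we fix a smooth function $\chi$ of the distance to the line of $\Lambda_{n+1}$. It vanishes near this line and equals $1$ outside a thin band around it, whose closure meets neither $K\cap\Sigma_n$ nor $\Lambda_n$. Define $G_0\in L^2(\R)$ by
\[
(G_0,g)=-h^3\big(\tilde u,[\Delta^2,\chi]U_n(s)g\big)_{L^2(\Sigma_n)},\qquad g\in L^2(\R).
\]
The commutator has order three, so $G_0$ is bounded.

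Let $\psi\in L^2$ be supported in $K\cap\Sigma_k$, with $\|\psi\|=1$. All the estimates below are uniform in $\psi$. With $q(\xi_s,\eta)=(\xi_s+\sqrt{1-\eta^2})(\xi_s^2+\eta^2+1)$, one has, for small $\eta$,
\[
P_\sigma=\sigma^3q(hD)\Big(D_s-\sigma\sqrt{1-h^2D_y^2}\Big).
\]
Set $\psi_1=(\rho/q)(hD)\psi$, which is negligible away from $K\cap\Sigma_k$, and
\[
\Psi_k(s)=iU_k(s)\int_{-\infty}^sU_k(s')^*\psi_1(s')\,ds',\qquad
g=i\int_\R U_k(s')^*\psi_1(s')\,ds'.
\]
Then $P_\sigma\Psi_k=\sigma^3\rho(hD)\psi$ and $\|g\|\lesssim1$. For $\ell>k$ set $\Psi_\ell=U_\ell(s)g$, so that $P_\sigma\Psi_\ell=0$. If $\eps$ is small, \eqref{eq:kernel} shows the following.
\begin{itemize}
\item Each $\Psi_\ell$ is negligible near the two sides of $\R\times I$ and beyond them.
\item The function $\Psi_k$ is negligible near $\Lambda_k$.
\item The difference $\Psi_k-U_k(s)g$ is negligible near $\Lambda_{k+1}$, and also on $\Sigma_n\cap\supp d\chi$ if $k=n$.
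\end{itemize}

Let $k<\ell\le n$. Superposing the solutions of Lemma~\ref{lem:plane}, we obtain a layer $V_\ell$, with $P_\sigma V_\ell=0$, such that
\[
(U_{\ell-1}g)\circ\cI_{\ell-1}^{-1}+(U_\ell g)\circ\cI_\ell^{-1}+V_\ell
\]
satisfies the boundary conditions of the edge that contains $\cI_\ell(\Lambda_\ell)$. In the coordinates of this edge, $V_\ell=e(hD_1)\exp(-x_2\sqrt{\sigma^2+D_1^2})\,v_\ell$. Here $e$ is extended with compact support, and $v_\ell$ is the trace of the incident beam on $\{x_2=0\}$. The map $\eta\mapsto\xi_1$ is a local diffeomorphism by transversality, so $\|v_\ell\|\lesssim1$. By \eqref{eq:kernel}, $v_\ell$ is negligible outside a compact subset of the relative interior of $\cI_\ell(\Lambda_\ell)$. Hence $\|V_\ell\|\lesssim h^{1/2}$, and $V_\ell$ is negligible away from that subset.

We multiply $\Psi_n$ by $\chi$, restrict each $\Psi_\ell$ to $\Sigma_\ell$, and carry it to $\Omega$ by $\cI_\ell$. We cut off these functions and the layers where they are negligible, and add them up. The sum is smooth on $\Ob$, vanishes near $S$, and satisfies the boundary conditions up to a negligible error, which we remove with Lemma~\ref{lem:ell}(2). We obtain $\Psi\in D(\sP)$ with $\|\Psi\|\lesssim1$ and
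\[
h^3(u,P_\sigma\Psi)=(\rho(hD)\tilde u,\psi)-(G_0,g)+O(h^\infty).
\]
Since $\sP$ is symmetric, the left-hand side equals $h(f,\Psi)=o(h)$.

Finally, the integral over $s'$ that defines $g$ evaluates the Fourier transform at $\xi_s=\sqrt{1-\eta^2}$. Thus $g=i\,m(hD_y)\int U_k(s')^*\psi(s')\,ds'$, with $m(\eta)=(\rho/q)(\sqrt{1-\eta^2},\eta)$. It follows that $(G_0,g)=(U_k(s)G,\psi)$ with $G=-i\,m(hD_y)G_0$. This function depends neither on $k$ nor on $\psi$, and the proposition follows by duality. \qed

\section{Observation on a polygon}\label{sec:polygon}

In this section $\omega$ controls the vertices, and we prove case (a) of Theorem~\ref{th:obs}.

\subsection{Trajectories that avoid the damping region}

\begin{lemma}\label{lem:geom}
There is $r>0$ such that every maximal billiard trajectory that comes within distance $r$ of $S$ meets $\omega$. The trajectories that avoid $\omega$ are periodic.
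\end{lemma}

\begin{proof}
Suppose that trajectories $\Gamma_n$ avoid $\omega$ and contain points $x^n\to p\in S$. Orient $\Gamma_n$ so that the distance to $p$ does not decrease at $x^n$. In a small fixed disk centered at $p$ the polygon is a sector, and reflections on its sides preserve the radial velocity. Hence $\Gamma_n$ leaves this disk with a velocity that tends to be radial. Along a subsequence, the exit point and velocity converge to those of a ray issued from $p$.

Every point of this ray other than its endpoints is a limit of points of $\Gamma_n$. This follows from the continuity of the billiard flow away from $S$, and it is also clear if the ray is an edge. Since $\omega$ is open and meets the ray, it meets $\Gamma_n$ for large $n$, a contradiction.

The second assertion follows from a theorem of Galperin, Kr\"uger and Troubetzkoy \cite{GKT}; see also \cite[Section~4]{HHM}. It states that a billiard trajectory in a polygon that stays at a positive distance from the vertices is periodic.
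\end{proof}

\subsection{Convergence in the interior}

\begin{proposition}\label{prop:interior}
One has $u\to0$ in $L^2_{\rm loc}(\Omega)$.
\end{proposition}

The proof uses the following lemma on the return map, which is proven below.

\begin{lemma}\label{lem:return}
Let $y_1<y_2$, $\tau>0$, $L>0$, and $M=U_N(L)$ for some $N$. Let $G$ be bounded in $L^2(\R)$, with spectrum in $\{|\eta|\le\eps\}$. Assume that
\[
\|(1-M)G\|_{L^2(y_1-\tau,y_2+\tau)}=o(h),\qquad \|G\|_{L^2(y_j-\tau,y_j+\tau)}\to0,\quad j=1,2.
\]
If $\eps$ is small enough, independently of $G$, then $G\to0$ in $L^2(y_1,y_2)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
A semiclassical measure of $u$ over $\Omega$ is carried by $\{|\xi|=1\}$. As $\|u\|_{2,\Omega}\lesssim1$, it suffices to show that it vanishes. Fix $x^0\in\Omega$ and a unit vector, and unfold the corresponding trajectory onto the axis $\{y=0\}$. We take $\rho$ as in Proposition~\ref{prop:transport}, with $\rho(1,0)=1$, and we must show that $\rho(hD)\tilde u\to0$ near the point above $x^0$. We always put a small square centered at this point in $K$. By \eqref{eq:loc}, it is enough to prove that $G\to0$ on a neighborhood of $0$ that does not depend on $\eps$.

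Suppose first that the trajectory meets $\omega$. We take a thin corridor around a piece of it, and we add to $K$ a square centered on the axis that lies above a compact subset of $\omega\cap\Omega$. On this square $\rho(hD)\tilde u\to0$. Proposition~\ref{prop:transport} and \eqref{eq:loc} give the claim.

Otherwise the trajectory is periodic. Let $L$ be a period that includes an even number $N$ of reflections. The nearby horizontal lines are periodic trajectories that follow the same edges. They fill a maximal open strip of finite width, and each side of this strip passes through a vertex. By Lemma~\ref{lem:geom}, the strip contains lines $\{y=y_1\}$ and $\{y=y_2\}$, with $y_1<0<y_2$, that meet $\omega$.

We take a corridor that covers two periods and such that $[y_1,y_2]$ lies in the interior of $I$. As in the first case, two squares above $\omega$ give $G\to0$ on $(y_j-\tau,y_j+\tau)$, for some small $\tau>0$. We also add to $K$ finitely many squares in $\Sigma_1$, such that the interiors of their projections cover $[y_1-\tau,y_2+\tau]$, together with their translates by $(L,0)$.

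On $\Sigma_1$ one has $\tilde u(s+L,y)=\tilde u(s,y)$. The same holds for $\rho(hD)\tilde u$ on these squares, up to a negligible term. Since $r_{N+1}=r_1$, one has $U_{N+1}(s+L)G=U_1(s)MG$ with $M=U_N(L)$. Proposition~\ref{prop:transport} thus gives $U_1(s)(1-M)G=o(h)$ on the squares. By \eqref{eq:loc}, the assumptions of Lemma~\ref{lem:return} hold, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
In the unscaled frequency $\xi=\eta/h$, the symbol of $M$ is $m(\xi)=\chi_\eps(h\xi)e^{i\Phi(\xi)}$, where
\[
\Phi(\xi)=L\sigma\sqrt{1-h^2\xi^2}+\vartheta(h\xi)
\]
and $\vartheta$ is smooth and real. One has $|m'(\xi)|\lesssim h\langle\xi\rangle$. On $\{|h\xi|\le2\eps\}$ one has $|\Phi''|\asymp h$, and $|\Phi'|\asymp h\langle\xi\rangle$ outside a fixed bounded interval.

Let $\phi\in C_c^\infty(y_1-\tau/2,y_2+\tau/2)$ equal $1$ on $[y_1,y_2]$. Let $\phi_1$ be the indicator function of the union of the intervals $(y_j-\tau,y_j+\tau)$. By \eqref{eq:kernel}, for small $\eps$,
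\[
(1-M)\phi G=\phi(1-M)G-[M,\phi]\phi_1G+O(h^\infty).
\]
On the Fourier side, the kernel of $\langle D\rangle^{-1}[M,\phi]$ is bounded by $Ch\langle\xi-\xi'\rangle^2|\hat\phi(\xi-\xi')|$. This operator therefore has norm $O(h)$. With $H=\widehat{\phi G}$ we obtain
\begin{equation}\label{eq:H}
\Big\|\frac{1-m}{h\langle\xi\rangle}\,H\Big\|\to0.
\end{equation}
The function $H$ is bounded in $H^1(\R)$, since $\phi$ has compact support. Its $L^2$ norm outside $\{|h\xi|\le2\eps\}$ is $O(h^\infty)$.

For $0<\lambda<1$, let $X_\lambda$ be the set where $|h\xi|\le2\eps$ and $|1-e^{i\Phi}|\le\lambda h\langle\xi\rangle$. By the bounds on $\Phi'$ and $\Phi''$, it meets each unit interval in a set of measure $O(\lambda^{1/2})$. The Sobolev embedding on these intervals gives
\[
\int_{X_\lambda}|H|^2\lesssim\lambda^{1/2}\|H\|^2_{H^1}.
\]
Outside $X_\lambda$ the norm of $H$ tends to $0$ by \eqref{eq:H}. Thus $\limsup\|H\|^2\lesssim\lambda^{1/2}$ for every $\lambda$.
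\end{proof}

\subsection{Convergence near the boundary}
Choose a point of $\omega$ on each edge. These points cut $\partial\Omega$ into closed arcs, each of which contains one vertex. Fix such an arc, and take its vertex as the origin. Let $\chi\in C^\infty(\Ob)$ equal $1$ near the arc and be supported in a thin neighborhood of it, in which $\Omega$ coincides with a sector. Then $\supp d\chi$ is a compact subset of $\Omega\cup(\omega\setminus S)$.

By Proposition~\ref{prop:interior}, \eqref{eq:seq} and Lemma~\ref{lem:ell}(1), one has $\|u\|_{4,U}\to0$ for a neighborhood $U$ of $\supp d\chi$. Lemma~\ref{lem:ell}(2) provides $v$, supported close to $\supp d\chi$, with $B_jv=[B_j,\chi]u$ on the edges and $\|v\|_{4,\Omega}=o(h)$. By (iii), the function $w=\chi u-v$ belongs to $D(\sP)$, and
\[
\|P_\sigma w\|=o(\sigma^3),\qquad \|w\|_{H^1}\lesssim\sigma.
\]

For $t$ near $1$, the function $w_t(x)=t\,w(tx)$ also lies in $D(\sP)$, by (i) and (iii). The identity $(\sP w_t,w)=(w_t,\sP w)$ reads $t^4(\sP w,w_{1/t})=(w_t,\sP w)$. Differentiating at $t=1$ we find
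\[
2(\sP w,w)=\re(\sP w,Xw),\qquad X=x\cdot\nabla+1.
\]
Since $\re(w,Xw)=0$, it follows that
\[
2\sigma^4\|w\|^2=\re(P_\sigma w,Xw-2w)=o(\sigma^4).
\]
Thus $u\to0$ near each arc. With Proposition~\ref{prop:interior}, this contradicts $\|u\|=1$ and proves case (a). \qed

\begin{remark}[rounded corners]
Let $\omega$ be the union of the disks of small radius $2r$ about the vertices. The proof can be run without entering the disks of radius $r$. One stops the corridors just after they enter $\omega$, one takes $y_1,y_2$ close to the first lines that meet $\omega$, and one replaces the arcs by segments of edges with both ends in $\omega$. The result therefore persists if the corners are rounded within the smaller disks. This gives smooth clamped or free plates, in the setting of \cite{LRZ}, that decay exponentially although the GCC fails.
\end{remark}

\section{An expansion for the clamped rectangle}\label{sec:expansion}

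From here to the end of Section~\ref{sec:rectangle}, $\Omega=(0,a_1)\times(0,a_2)$ and $D(\sP)=\{u\in H^2_0(\Omega);\ \Delta^2u\in L^2(\Omega)\}$. Since $\Omega$ is convex, $D(\sP)\subset H^3(\Omega)$ \cite[Chapter~7]{Gri}. We set
\[
d=h^{15/16},\qquad \Omega_h=\{x\in\Omega;\ \dist(x,\partial\Omega)>d\}.
\]

\subsection{The boundary layer}
A crude bound is enough for us. Estimates of this kind for clamped eigenfunctions can be found in \cite{KLM}.

\begin{lemma}\label{lem:layer}
One has $\|u\|_{L^2(\Omega\setminus\Omega_h)}\lesssim h^{1/8}$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R)$ be nonnegative and equal to $1$ on $[0,1]$. Define $m(x_1)$ by $m(0)=m(a_1)=0$ and $m'=\phi(x_1/h^{1/2})-c_h$, where $c_h=O(h^{1/2})$ is a constant. Let $X=m\partial_1+m'/2$. Then $Xu\in H_0^2(\Omega)$, and $\re(v,Xv)=0$ for all $v\in H^1(\Omega)$. Testing the equation against $Xu$ gives
\[
\re(\Delta u,[\Delta,X]u)=\sigma^2\re(f,Xu),\qquad [\Delta,X]=2m'\partial_1^2+2m''\partial_1+\tfrac12m'''.
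\]
Here $m''=O(\sigma^{1/2})$ and $m'''=O(\sigma)$. Integrating by parts the term $m'\partial_2^2u\,\partial_1^2\bar u$, we obtain
\[
\int_\Omega m'\big(|\partial_1^2u|^2+|\partial_1\partial_2u|^2\big)=O(\sigma^{7/2}).
\]
The constant $c_h$ also contributes $O(\sigma^{7/2})$, so $\int_{\{x_1<d\}}|\partial_1^2u|^2\lesssim\sigma^{7/2}$. The Poincar\'e inequality, applied twice, gives $\int_{\{x_1<d\}}|u|^2\lesssim d^4\sigma^{7/2}=h^{1/4}$. The other sides are treated in the same way.
\end{proof}

\subsection{The deformed lattice}\label{sec:lattice}
Let $\theta(\zeta)=\arcsin(\zeta/\sqrt2)$. For small $h$, the equations
\begin{equation}\label{eq:quant}
a_k\xi_k-2\theta(h\xi_k)=\pi j_k,\qquad k=1,2,
\end{equation}
define a smooth map $j\mapsto\xi(j)$ from a rectangle of $\R^2$ onto the square $\{|\xi_1|,|\xi_2|\le1.3\,\sigma\}$. We set
\[
\delta(j)=|\xi(j)|^2-\sigma^2,\qquad z^*=(\pi z_1/a_1,\pi z_2/a_2)\quad\text{for }z\in\R^2.
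\]
As a function of $j_k$, the component $\xi_k$ satisfies $\xi_k'=\pi/a_k+O(h)$, $\xi_k''=O(h^2)$ and $\xi_k'''=O(h^3)$. Hence
\begin{equation}\label{eq:xi}
\xi(j)-\xi(j')=(j-j')^*+O(h|j-j'|),
\end{equation}
and, for fixed $z$, the derivatives of $t\mapsto\delta(j+tz)$ satisfy
\begin{equation}\label{eq:delta}
\partial_t\delta=2\xi\cdot z^*+O(1),\qquad \partial_t^2\delta=2|z^*|^2+O(h),\qquad \partial_t^3\delta=O(h^2).
\end{equation}

Let $\mathcal R$ be the annulus $\{0.9\le|\zeta|\le1.1\}$ and let $\cJ=\{j\in\Z^2;\ h\xi(j)\in\mathcal R\}$. With $\theta_k=\theta(h\xi_k(j))$, we set
\[
E_j(x)=e^{i(\xi(j)\cdot x-\theta_1-\theta_2)},\qquad Z(c)=\sum_{j\in\cJ}c_jE_j.
\]
The frequencies are uniformly separated, so $\|Z(c)\|_{L^2(\Omega)}\lesssim\|c\|$. We write $[j]$ for the class of $j$ in $(\Z/2\Z)^2$.

\begin{proposition}\label{prop:exp}
There are coefficients $(c_j)_{j\in\cJ}$, odd in $j_1$ and in $j_2$, such that
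\begin{equation}\label{eq:recon}
\|u-Z(c)\|_{L^2(\Omega_h)}\lesssim h^2,\qquad \|c\|\asymp1,
\end{equation}
and
\begin{equation}\label{eq:system}
\delta(j)\,c_j=g_j+F^{[j]}(h\xi(j)),\qquad \|g\|\to0.
\end{equation}
The four functions $F^\nu$, $\nu\in(\Z/2\Z)^2$, vanish on the coordinate axes and are $o(\sigma)$ in $C^1(\mathcal R)$. Their restrictions to the unit circle extend holomorphically in the angle to a fixed strip, where they are uniformly $o(\sigma)$.
\end{proposition}

We call the $F^\nu$ the \emph{corner sources}.

\subsection{Proof of Proposition~\ref{prop:exp}}
Let $\chi_0$ be a cutoff equal to $1$ near $0$, with small support. For $j\in\cJ$ and $k=1,2$, set $\kappa_k=\sqrt{2\sigma^2-\xi_k^2}$ and
\begin{align*}
s_k(x_k)&=\sin(\xi_kx_k-\theta_k),\\
e_k(x_k)&=\sin\theta_k\,\big(\chi_0(x_k)e^{-\kappa_kx_k}-(-1)^{j_k}\chi_0(a_k-x_k)e^{-\kappa_k(a_k-x_k)}\big).
\end{align*}
Since $\tan\theta_k=\xi_k/\kappa_k$, the function $s_k+e_k$ and its derivative vanish at $0$. By \eqref{eq:quant}, this function is even or odd about $a_k/2$. Therefore $\Phi_j=(s_1+e_1)(s_2+e_2)$ belongs to $D(\sP)$.

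Put $\lambda=h^2\delta(j)$. Up to negligible terms, $-h^2\Delta$ multiplies $s_1s_2$ by $1+\lambda$, both $e_1s_2$ and $s_1e_2$ by $\lambda-1$, and $e_1e_2$ by $\lambda-3$. Hence
\begin{equation}\label{eq:PPhi}
h^2P_\sigma\Phi_j=(2+\lambda)\,\delta(j)\,\Psi_j+\sigma^2(2-\lambda)(4-\lambda)\,e_1e_2+O(h^\infty),
\end{equation}
where
\[
\Psi_j=s_1s_2-\frac{2-\lambda}{2+\lambda}\,(e_1s_2+s_1e_2).
\]
Let $\rho$ be a smooth radial function, supported in the interior of $\mathcal R$ and equal to $1$ near the unit circle. We define
\[
c_j=\varrho(h\xi(j))\int_\Omega u\,\Psi_j,\qquad
\varrho(\zeta)=-\frac{\rho(\zeta)}{(a_1-2h\theta'(\zeta_1))(a_2-2h\theta'(\zeta_2))}.
\]
These coefficients are odd in $j_1$ and in $j_2$.

As $j_k$ varies, the $s_k$ satisfy a uniform Bessel inequality, because their frequencies are separated. So do the $e_k$, because $\sum_{j_k}\|e_k\|^2\lesssim1$. The same then holds for the families $\Phi_j$ and $\Psi_j$. In particular $\|c\|\lesssim1$.

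We multiply \eqref{eq:PPhi} by $u$ and integrate. The left-hand side becomes $\int f\Phi_j$. This gives \eqref{eq:system}, with $\|g\|\lesssim\|f\|+O(h^\infty)$ and
\[
F^\nu(\zeta)=-\sigma^2\varrho(\zeta)\,\frac{(2-\lambda)(4-\lambda)}{2+\lambda}\int_\Omega u\,e_1e_2.
\]
In this formula $\xi=\sigma\zeta$, $\lambda=\zeta_1^2+\zeta_2^2-1$, and the signs $(-1)^{j_k}$ are fixed by $\nu$. The factor $\sin\theta_1\sin\theta_2$ vanishes on the axes. For $\zeta$ in a fixed complex neighborhood of $\mathcal R$ one has $\re\kappa_k\gtrsim\sigma$. There the product $e_1e_2$ is holomorphic in $\zeta$, has norm $O(h)$, and is negligible on $\Omega_h$. Lemma~\ref{lem:layer} gives $\int ue_1e_2=o(h)$, and the stated properties of $F^\nu$ follow.

It remains to prove \eqref{eq:recon}. The map $u\mapsto Z(c)$ has kernel $\sum_j\varrho(h\xi(j))E_j(x)\Psi_j(x')$. We write $(-1)^{j_k}=e^{i\pi j_k}$, apply the Poisson formula, and take $\xi$ as the variable of integration. The kernel becomes
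\[
-\frac1{\pi^2}\sum_{p\in\Z^2}\int\rho(h\xi)\,E_j(x)\Psi_j(x')\,e^{i\sum_kp_k(2a_k\xi_k-4\theta_k)}\,d\xi.
\]
We expand the sines into exponentials. For $p=0$, the term $-\frac14\overline{E_j(x')}$ of $s_1s_2$ gives exactly the kernel of $\rho(hD)$.

In the variable $\zeta=h\xi$, every other term is $\sigma^2$ times an integral whose amplitude is bounded in $C_c^\infty$ and whose phase is $\sigma Y\cdot\zeta-4\sum_kp_k\theta(\zeta_k)$, where
\[
Y_k-2p_ka_k\in\{x_k-x_k',\ x_k+x_k',\ x_k,\ x_k+a_k\}.
\]
For these terms, $|Y|\gtrsim d\langle p\rangle$ when $x\in\Omega_h$ and $x'\in\Omega$. The gradient of the phase is then $\gtrsim\sigma d\langle p\rangle$, and its higher derivatives are $O(|p|)$. Integrations by parts bound each integral by $C_N(\sigma d\langle p\rangle)^{-N}$. Extending $u$ by zero, we conclude that $Z(c)-\rho(hD)u=O(h^\infty)$ on $\Omega_h$.

Finally, $u-\rho(hD)u=q(hD)h^4P_\sigma u$ with $q=(1-\rho)/(|\zeta|^4-1)$. In $\R^2$, $h^4P_\sigma u$ is the sum of $h^2f$ and of a distribution carried by $\partial\Omega$ and bounded in $H^{-2}$. The kernel of $q(hD)$ is negligible at distances larger than $d/2$. This proves the first part of \eqref{eq:recon}. Together with Lemma~\ref{lem:layer}, it gives $\|c\|\gtrsim1$. \qed

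\section{Estimate of the corner sources}\label{sec:source}

Let $F_*$ be the largest of the $C^1$ norms of the $F^\nu$ on the unit circle. The main result of this section improves on the bound $F_*=o(\sigma)$.

\begin{proposition}\label{prop:source}
For every $\eps>0$ one has $F_*\lesssim\sigma^{1/3+\eps}\|u\|_{L^2(\omega)}+o(1)$.
\end{proposition}

The distance from $h\xi(j)$ to the unit circle is at most $h^2|\delta(j)|$. Thus \eqref{eq:system} implies
\begin{equation}\label{eq:cj}
|c_j|\le\frac{|g_j|+F_*}{|\delta(j)|}+o(h),
\end{equation}
uniformly in $j$. Since $\cJ$ has $O(\sigma^2)$ elements, the last term tends to $0$ in $\ell^2(\cJ)$.

\subsection{Counting frequencies}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item For $T\ge\sigma^{2/3}$, there are $O(T)$ indices $j\in\cJ$ with $|\delta(j)|\le T$.
\item Let $0<\eps<1/6$. For any arc of the unit circle of length $\sigma^{-\eps}$ and any parity class, there are $\gtrsim\sigma^{2/3+\eps}$ indices $j$ in this class such that $|\delta(j)|\le\sigma^{2/3+2\eps}$ and $\xi(j)/|\xi(j)|$ lies in the arc.
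\end{enumerate}
\end{lemma}

\begin{proof}
We use a theorem of van der Corput; see \cite[Chapter~2]{Kra}. If $|\varphi''|\asymp1/\sigma$ on an interval of length $O(\sigma)$, then the sum of $\varphi(n)-\lfloor\varphi(n)\rfloor-1/2$ over the integers of this interval is $O(\sigma^{2/3})$.

Let $T\le2\sigma$. After scaling by $h$, the curves $\{\delta=\pm T\}$ are $O(h)$-close in $C^2$ to the ellipse $\{|j^*|=1\}$. In any small sector they are thus graphs, over one of the two axes, of functions $\varphi_\pm$ with bounded slope, $|\varphi_\pm''|\asymp h$ and $|\varphi_+-\varphi_-|\asymp hT$. Above an interval of length $R\ge2$, the number of integer points between the two graphs is $\sum_n|\varphi_+(n)-\varphi_-(n)|+O(\sigma^{2/3})$, and the sum is $\asymp RhT$. The same argument applies in a parity class.

Taking $R\asymp\sigma$ gives the first point for $T\le\sigma$. For $T\ge\sigma$ it follows from a comparison of areas. Taking for $R$ a small multiple of $\sigma^{1-\eps}$ gives the second point.
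\end{proof}

\subsection{A weighted Ingham inequality}
Fix $\chi\in C_c^\infty(\omega\cap\Omega)$ with $\int\chi=1$. A \emph{weight} is a family $0<w_j\le1$ such that $w_j\le w_{j'}(1+|\xi(j)-\xi(j')|)$ for all $j,j'\in\cJ$.

\begin{lemma}\label{lem:ingham}
There is $M\ge1$ with the following property. If the points of $\mathcal G\subset\cJ$ are at mutual distances greater than $M$, then, for all weights $w$ and all sequences $b$,
\[
\|wb\|\lesssim\|\chi Z(b)\|+\|wb\|_{\ell^2(\cJ\setminus\mathcal G)}.
\]
\end{lemma}

\begin{proof}
One has $(\chi Z(b),E_j)=b_j+\sum_{j'\ne j}\chi_{jj'}b_{j'}$, with $|\chi_{jj'}|\le C_N\langle j-j'\rangle^{-N}$. By the Bessel inequality, the left-hand side has $\ell^2$ norm $O(\|\chi Z(b)\|)$. Multiply by $w_j$ and take the norm in $\ell^2(\mathcal G)$. If $M$ is large, the terms with $|j-j'|>M$ contribute at most $\frac12\|wb\|$, by the Young inequality. The other terms of the sum involve only indices $j'\notin\mathcal G$.
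\end{proof}

We fix this $M$. We call $j\in\cJ$ \emph{minimal} if $|\delta(j)|<|\delta(j+z)|$ for all $z\in\Z^2$ with $0<|z|\le M$. Minimal points are at mutual distances greater than $M$.

Let $\Theta$ be the finite set of the unit vectors orthogonal to some $z^*$, with $z\in\Z^2$ and $0<|z|\le M$. If $j$ is not minimal, then $|\delta(j+z)-\delta(j)|\le2|\delta(j)|$ for such a $z$, and \eqref{eq:delta} gives $|\xi(j)\cdot z^*|\le|\delta(j)|+C$. Consequently,
\begin{equation}\label{eq:nonmin}
\dist(\xi(j),\sigma\Theta)\lesssim1+|\delta(j)|\qquad\text{if $j$ is not minimal}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:source}}
Let $0<\eps<1/24$. Let $I$ be the unit circle deprived of the $r$-neighborhood of $\Theta$. Consider the strip of holomorphy of the $F^\nu$, slit along $I$. We fix $r$ so small that the harmonic measure of $I$ in this domain is at least $1-\eps$ at all points within distance $r$ of the real axis.

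We use the weight $w_j=(1+\dist(\xi(j),\sigma I))^{-1}$, for which $\sum w_j^2\lesssim\sigma$. By \eqref{eq:nonmin}, a point that is not minimal satisfies $w_j\lesssim h$ or $|\delta(j)|\gtrsim\sigma$. In the second case $|c_j|\lesssim h(1+F_*)$ by \eqref{eq:cj}. Lemma~\ref{lem:ingham}, applied with the set of minimal points, and \eqref{eq:recon} yield
\[
\|wc\|\lesssim\|u\|_{L^2(\omega)}+h^{1/2}(1+F_*).
\]
Let $B$ be the right-hand side multiplied by $\sigma^{1/3+2\eps}$. Note that $B\ge\sigma^{-1/6+2\eps}$.

Set $W=\sigma^{2/3+2\eps}$. If $|\delta(j)|\le W$ and $\xi(j)/|\xi(j)|\in I$, then $w_j\asymp1$. By \eqref{eq:system}, the sum of $|F^{[j]}(h\xi(j))|^2$ over these indices is $O(W^2\|wc\|^2+1)$. Fix $\nu$ and an arc of length $\sigma^{-\eps}$ in $I$. By Lemma~\ref{lem:count}(2), one of these indices has parity $\nu$, has its direction in the arc, and satisfies
\[
|F^\nu(h\xi(j))|\lesssim\sigma^{-1/3-\eps/2}\big(W\|wc\|+1\big)\lesssim B.
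\]
Projecting $h\xi(j)$ onto the circle changes $F^\nu$ by $O(hW)$, which is $O(B)$. Thus every such arc contains a point where $|F^\nu|\lesssim B$.

Near any point of $I$ we choose $N$ of these points, at mutual distances $\asymp\sigma^{-\eps}$, and we use them as nodes for Lagrange interpolation. The derivatives of $F^\nu$ along the circle are $O(\sigma)$ by the Cauchy estimates. We obtain $|F^\nu|\le C_N(B+\sigma^{1-N\eps})$ on $I$, hence $|F^\nu|\lesssim B$ on $I$ for $N$ large.

The two-constants theorem and the Cauchy estimates now give $F_*\lesssim B+B^{1-\eps}\sigma^\eps\lesssim\sigma^{2\eps}B$, that is,
\[
F_*\lesssim\sigma^{1/3+4\eps}\|u\|_{L^2(\omega)}+\sigma^{-1/6+4\eps}(1+F_*).
\]
The term in $F_*$ on the right is absorbed. As $\eps$ is arbitrarily small, the proposition follows. \qed

\section{Observation on the clamped rectangle}\label{sec:rectangle}

We prove that $\|c\|\to0$ in cases (b) and (c), which contradicts \eqref{eq:recon}. By Proposition~\ref{prop:source} and \eqref{eq:seq},
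\begin{equation}\label{eq:Fstar}
F_*\lesssim\sigma^{0.34}\quad\text{in both cases},\qquad F_*\to0\quad\text{in case (b)}.
\end{equation}
Set $T=\sigma^{0.7}$ and $\cN=\{j\in\cJ;\ |\delta(j)|\le T\}$. Lemma~\ref{lem:count}(1) gives $\sum_{j\notin\cN}\delta(j)^{-2}\lesssim1/T$. By \eqref{eq:cj} and \eqref{eq:Fstar}, $c\to0$ in $\ell^2(\cJ\setminus\cN)$.

\subsection{Reduction to finitely many lines}

\begin{lemma}\label{lem:lines}
There are sets $\cL_\zeta\subset\cN$, $\zeta\in\Theta$, permuted by the changes of sign of $j_1$ and $j_2$, with the following properties.
\begin{enumerate}
\item If $\cL_\zeta$ is not empty, it is the intersection of $\cN$ with a line $j^0+\Z z$, where $z$ is primitive and $z^*\perp\zeta$. On this set $|\xi(j)-\sigma\zeta|\lesssim\sigma^{1/2}$.
\item The distance from $\cL_\zeta$ to $\cN\setminus\cL_\zeta$ tends to infinity.
\item The norm of $c$ on the non-minimal points of $\cN\setminus\bigcup_\zeta\cL_\zeta$ tends to $0$.
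\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\zeta$ and $z$, and set $d_j=|\xi(j)-\sigma\zeta|$. Let $j,j'\in\cN$ satisfy $d_j,d_{j'}\le H$, where $1\le H\le\sigma^{0.8}$. By \eqref{eq:xi},
\[
\delta(j)-\delta(j')=2\sigma\,(j-j')^*\cdot\zeta+O(H|j-j'|).
\]
Now $(j-j')^*\cdot\zeta$ is a fixed nonzero multiple of the integer $\det(j-j',z)$. Hence
\begin{equation}\label{eq:det}
|\det(j-j',z)|\lesssim h\,(T+H|j-j'|)\lesssim h\,(T+H^2).
\end{equation}
If $c_0>0$ is small, the points of $\cN$ with $d_j\le c_0\sigma^{1/2}$ therefore lie on one line of direction $z$. We let $\cL_\zeta$ be the intersection of this line with $\cN$, or the empty set if there is no such point. We use the same $c_0$ for all $\zeta$, which ensures the symmetry.

By \eqref{eq:delta}, $\delta$ is uniformly convex along this line, and its slope is $O(\sigma^{1/2})$ at a point of $\cL_\zeta$. This gives the first property. The second follows from \eqref{eq:det} with $H=\sigma^{0.8}$, since points on different lines then satisfy $|j-j'|\gtrsim\sigma^{0.2}$.

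By \eqref{eq:nonmin}, each point considered in the third property satisfies $c_0\sigma^{1/2}\le d_j\lesssim|\delta(j)|\le T$ for some $\zeta$. Consider those with $H\le d_j\le2H$. By \eqref{eq:det}, they lie on $O(hH^2)$ lines of direction $z$. On each line $\delta$ is convex, and its slope at these points has modulus $\asymp H$. An interval of length $H$ thus contains $O(1)$ of the corresponding values $\delta(j)$. As $|\delta(j)|\gtrsim H$, the sum of $\delta(j)^{-2}$ is $O(H^{-2})$ on each line. Summing over the lines and over dyadic $H$ gives $O(h\log\sigma)$. We conclude with \eqref{eq:cj} and \eqref{eq:Fstar}.
\end{proof}

Let $c^\zeta$ be the restriction of $c$ to $\cL_\zeta$, and let $c^0$ be its restriction to the minimal points of $\cN\setminus\bigcup_\zeta\cL_\zeta$. Then $c=c^0+\sum_\zeta c^\zeta+o(1)$. For any $\phi\in C_c^\infty(\omega\cap\Omega)$, the functions $\phi Z(c^0)$ and $\phi Z(c^\zeta)$ are asymptotically orthogonal, by Lemma~\ref{lem:lines}(2). Their sum tends to $0$, by \eqref{eq:recon} and \eqref{eq:seq}. Hence
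\begin{equation}\label{eq:each}
\|\phi Z(c^0)\|\to0,\qquad \|\phi Z(c^\zeta)\|\to0\quad\text{for all }\zeta\in\Theta.
\end{equation}
Lemma~\ref{lem:ingham}, with $w=1$, gives $c^0\to0$. It remains to show that each $c^\zeta$ tends to $0$.

\subsection{The equation on one line}\label{sec:line}
Fix $\zeta$ with $\cL_\zeta\ne\emptyset$. We parametrize its line by $j=j^0+tz$, where $j^0\in\Z^2$ is chosen so that $t\mapsto\delta(j^0+tz)$ reaches its minimum $\beta$ at some $t_0\in[0,1)$. By \eqref{eq:delta} and Lemma~\ref{lem:lines}(1), one has $|\beta|\lesssim\sigma$, and $|t|\lesssim\sigma^{1/2}$ on $\cL_\zeta$. For $|t|\lesssim\sigma^{1/2}$,
\[
\delta(j^0+tz)=Q(t)+O(h^{1/2}),\qquad Q(t)=A(t-t_0)^2+\beta,\qquad A\to|z^*|^2.
\]
For $R\ge1$, there are $O(R^{1/2})$ integers $t$ with $|Q(t)|\le R$. Therefore
\begin{equation}\label{eq:Qsum}
\sum_{|Q(t)|>R}Q(t)^{-2}\lesssim R^{-3/2}.
\end{equation}
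The integers with $|Q(t)|\le T/2$ correspond to points of $\cL_\zeta$.

Write $F^{[j^0+tz]}(\zeta)=p_0+(-1)^tp_1$, so that $|p_0|,|p_1|\le F_*$. On $\cL_\zeta$, this number differs from $F^{[j]}(h\xi(j))$ by $O(h^{1/2}F_*+hT)$, which tends to $0$. Thus \eqref{eq:system} gives
\[
Q(t)\,c_{j^0+tz}=p_0+(-1)^tp_1+o(1),\qquad\text{uniformly on }\cL_\zeta.
\]
For $t\in\Z$, set $\tilde c_t=c_{j^0+tz}$ if $|Q(t)|\le1$, and $\tilde c_t=(p_0+(-1)^tp_1)/Q(t)$ otherwise. By \eqref{eq:Qsum}, used with $R=1$ and with $R=T/2$, one has $\|\tilde c-c^\zeta\|\to0$. The function $G(s)=\sum_t\tilde c_te^{its}$ on $\R/2\pi\Z$ solves
\begin{equation}\label{eq:ode}
\big(A(D_s-t_0)^2+\beta\big)G=2\pi(p_0\boldsymbol\delta_0+p_1\boldsymbol\delta_\pi)+o_{L^2}(1),
\end{equation}
where $\boldsymbol\delta_0$ and $\boldsymbol\delta_\pi$ are Dirac masses. We must show that $G\to0$ in $L^2$.

By \eqref{eq:xi}, $E_{j^0+tz}(x)=E_{j^0}(x)e^{itz^*\cdot x}+O(h^{1/2})$ on $\cL_\zeta$, and this set has $O(\sigma^{1/2})$ points. Hence
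\[
Z(c^\zeta)=E_{j^0}(x)\,G(z^*\cdot x)+o(1)\qquad\text{in }L^2(\Omega).
\]
The lines obtained by changing the signs of $j_1$ and $j_2$ carry the same coefficients, up to a global sign. Applying \eqref{eq:each} to each of them, we find
\begin{equation}\label{eq:J}
G\to0\ \text{ in }L^2_{\rm loc}(J),\qquad
J=\Big\{\pm\frac{\pi z_1x_1}{a_1}\pm\frac{\pi z_2x_2}{a_2};\ x\in\omega\cap\Omega\Big\}\subset\R/2\pi\Z.
\end{equation}
The set $J$ is open, nonempty and symmetric. It thus meets both $(0,\pi)$ and $(-\pi,0)$. Along a subsequence, one of two cases occurs.

\medskip\noindent\textbf{Case 1: $\beta$ is bounded above.}
On each of the intervals $(0,\pi)$ and $(-\pi,0)$, the function $v=e^{-it_0s}G$ solves $-Av''+\beta v=o_{L^2}(1)$. By the Duhamel formula, it differs by $o(1)$ from a solution of the homogeneous equation. For these explicit solutions, the $L^2$ norm on the whole interval is bounded by a constant times the $L^2$ norm on any fixed subinterval, uniformly for $\beta$ bounded above. Thus \eqref{eq:J} gives $G\to0$.

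\medskip\noindent\textbf{Case 2: $\beta\to+\infty$.}
Then $Q>1$, and $G(s)=p_0K(s)+p_1K(s-\pi)$ with $K(s)=\sum_te^{its}/Q(t)$. One has $\|K\|\to0$. In case (b), $p_0$ and $p_1$ are bounded by \eqref{eq:Fstar}, so $G\to0$. If $z_1z_2=0$, then $\zeta$ lies on an axis, $p_0=p_1=0$, and $G=0$.

There remains case (c) with $z_1z_2\ne0$. The function $K$ is the periodization of a multiple of $\exp(it_0s-\sqrt{\beta/A}\,|s|)$. The norm of $G$ outside any fixed neighborhood of $\{0,\pi\}$ is therefore $o(\|G\|)$. Since $\omega$ meets the two diagonals \eqref{eq:diag} associated with $(|z_1|,|z_2|)$, both $0$ and $\pi$ belong to $J$. Again \eqref{eq:J} gives $G\to0$.

\medskip
We have shown that $\|c\|\to0$, and the proof of Theorem~\ref{th:obs} is complete. \qed

\section{Resolvent estimate and applications}\label{sec:resolvent}

\subsection{Resolvent estimate}
Let $L=\sP^{1/2}$ and $\mathcal H=(\ker\sP)^\perp\times L^2(\Omega)$. If $y$ solves \eqref{eq:plate}, then $Y=(Ly,\partial_ty)$ satisfies $\|Y\|^2=2\mathcal E$ and $\partial_tY=\mathcal AY$, where
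\[
\mathcal A=\begin{pmatrix}0&L\\-L&-\alpha\end{pmatrix},\qquad D(\mathcal A)=\mathcal H\cap\big(D(L)\times D(L)\big).
\]
This operator is a bounded dissipative perturbation of a skew-adjoint operator, whose resolvent is compact by (ii). It generates a contraction semigroup.

\begin{proposition}\label{prop:res}
In the three cases of Theorem~\ref{th:obs}, the imaginary axis lies in the resolvent set of $\mathcal A$, and $\|(i\lambda-\mathcal A)^{-1}\|\lesssim\langle\lambda\rangle^\gamma$ for $\lambda\in\R$.
\end{proposition}

\begin{proof}
Let $(i\lambda-\mathcal A)Y=V$, with $Y=(Y^0,Y^1)$. The real part of the inner product with $Y$ gives
\begin{equation}\label{eq:diss}
\|\alpha^{1/2}Y^1\|^2\le\|V\|\,\|Y\|.
\end{equation}
If $V=0$, then $Y^1$ vanishes on $\omega$ and $\Delta^2Y^1=\lambda^2Y^1$. Being analytic in $\Omega$, $Y^1$ vanishes identically. Then $LY^0=0$, so $Y^0=0$. Since the resolvent is compact, this proves the first assertion, and only large $|\lambda|$ remain to be considered.

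We treat $\lambda>0$; for $\lambda<0$ one exchanges the signs below. With $Y^\pm=Y^1\pm iY^0$ and $V^\pm=V^1\pm iV^0$, one has
\[
i(\lambda\mp L)Y^\pm=V^\pm-\alpha Y^1.
\]
Let $N=\|V\|+\|\alpha^{1/2}Y^1\|$ and $v=\mathbf 1_{\{L\le2\lambda\}}Y^+$. The spectral theorem gives
\[
\|Y^-\|+\|Y^+-v\|\lesssim N/\lambda,\qquad \lambda^{-1}\|(\sP-\lambda^2)v\|\lesssim N.
\]
Since $Y^+=2Y^1-Y^-$, one also has $\|v\|_{L^2(\omega)}\lesssim N$. Inequality \eqref{eq:obs}, with $\sigma^2=\lambda$, yields $\|Y\|\lesssim\lambda^{\gamma/2}N$. By \eqref{eq:diss} and the Young inequality, $\|Y\|\lesssim\lambda^\gamma\|V\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}
Consider a bounded semigroup on a Hilbert space whose generator $\mathcal A$ has no spectrum on $i\R$. If the resolvent is bounded on $i\R$, the semigroup decays exponentially, by the Gearhart--Pr\"uss theorem \cite{Pru}. If the resolvent is $O(|\lambda|^\gamma)$ with $\gamma>0$, then $\|e^{t\mathcal A}\mathcal A^{-1}\|=O(t^{-1/\gamma})$, by the theorem of Borichev and Tomilov \cite{BoT}.

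With Proposition~\ref{prop:res}, the first statement settles cases (a) and (c). In case (b), the second gives $\mathcal E(t)\lesssim(1+t)^{-2/\gamma}\|\mathcal AY(0)\|^2$ for every $\gamma>1/3$. For the clamped plate $\sP$ is positive definite, so $\|\mathcal AY(0)\|\lesssim\|\sP y^0\|+\|\sP^{1/2}y^1\|$. \qed

\subsection{Proof of Corollary~\ref{cor:obs}}
We use the Fourier transform argument of \cite{BZ}. For all $\lambda\in\R$ and $v\in D(\sP)$,
\[
\|v\|\lesssim\langle\lambda\rangle^{-1}\|(\sP-\lambda^2)v\|+\langle\lambda\rangle^{\gamma/2}\|v\|_{L^2(\omega)}.
\]
For large $|\lambda|$ this is \eqref{eq:obs}. For bounded $\lambda$ it follows by compactness, because no eigenfunction vanishes on $\omega$.

Let $\phi\in C_c^\infty(0,1)$ equal $1$ on $[1/3,2/3]$, and set $\phi_T(t)=\phi(t/T)$ for $T\ge1$. Then $(\partial_t^2+\sP)(\phi_Ty)=2\partial_t(\phi_T'y)-\phi_T''y$. We apply the above inequality to the Fourier transform in time of $\phi_Ty$, and we integrate in $\lambda$. This gives
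\[
\|\phi_Ty\|_{L^2(\R\times\Omega)}\le\frac CT\|y\|_{L^2((0,T)\times\Omega)}+C_T\|y\|_{H^{\gamma/2}(0,T;L^2(\omega))},
\]
with $C$ independent of $T$. Each spectral component of $y$ solves an equation $z''+\mu z=0$ with $\mu\ge0$. For such functions $\|z\|_{L^2(0,T)}\lesssim\|z\|_{L^2(T/3,2T/3)}$, uniformly in $\mu$ and $T$. The left-hand side therefore controls $\|y\|_{L^2((0,T)\times\Omega)}$, and it suffices to take $T$ large. \qed

\end{document}
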